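\documentclass[11pt]{amsart}
\usepackage{amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\LL}{\mathcal L}
\newcommand{\PP}{\mathcal P}
\newcommand{\DD}{\mathcal D}
\newcommand{\mm}{\mathfrak m}
\newcommand{\bb}{\mathfrak b}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Inf}{\operatorname{Inf}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Sym}{\mathrm{Sym}_8}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\av}{\mathrm{av}}
\newcommand{\Lnew}{\Lambda_{\mathrm{new}}}

\title{The momentum quantum limits of an arithmetic point scatterer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

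\begin{abstract}
We classify the momentum push-forwards of the quantum limits of the new
eigenfunctions of a point scatterer on the square torus. They are exactly the
probability measures on the unit circle that are invariant under the eight
symmetries of the square, and each arises from a sequence of eigenfunctions that
equidistributes in position. The result is unconditional and holds for both weak
and strong coupling. Kurlberg, Lester and Rosenzweig stated the classification for
strong coupling under a hypothesis of twin prime type. The proof constructs
arbitrarily large clusters of almost primes whose Gaussian factors lie in narrow
sectors. It uses only a two-point correlation estimate, together with the scale
invariance of the spectral equation.
\end{abstract}

\maketitle

\section{Introduction}

A quantum limit on a compact Riemannian manifold is a measure on the unit cotangent
bundle obtained as a limit of the functionals
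$f\mapsto\langle\Op(f)\phi,\phi\rangle$, where $\phi$ runs through normalized
eigenfunctions with eigenvalue tending to infinity. In a quantum ergodic system
almost all eigenfunctions converge to the Liouville measure. One would like to know
which other limits the remaining eigenfunctions can produce.

We consider this question for a point scatterer on $\T^2=\R^2/2\pi\Z^2$, a model
going back to \v Seba \cite{Se}. Its new eigenfunctions are quantum ergodic
\cite{RU,KU}, but thin subsequences localize in momentum \cite{KR,KLR}. Symmetry
forces the momentum push-forward of any limit to be invariant under the group $\Sym$
generated by the rotation through $\pi/2$ and the reflection in a coordinate axis.
The purpose of this paper is to prove that there is no other constraint.

\subsection{Description of the model}
We place the scatterer at the origin and refer to \cite{RU,KLR} for the construction
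of the operator. Let $r(m)$ count the $\xi\in\Z^2$ with $|\xi|^2=m$, and put
\[
\Xi(\lambda)=\sum_{m\ge1}r(m)\Big(\frac1{m-\lambda}-\frac m{m^2+1}\Big).
\]
The set $\Lnew$ of new eigenvalues has one element between any two consecutive sums
of two squares. In the \emph{weak coupling} quantization these elements solve
$\Xi(\lambda)=\mathrm{const}$. In the \emph{strong coupling} quantization
\cite{Sh} they solve the same equation with the sum restricted to
$|m-\lambda|\le\lambda^{1/2}$. Gauss's estimate
$\sum_{m\le t}r(m)=\pi t+O(t^{1/2})$ and a dyadic decomposition give
\begin{equation}\label{eq:trunc}
\Xi(\lambda)=\sum_{|m-\lambda|\le Y}\frac{r(m)}{m-\lambda}+O(\log\lambda)
\qquad(\lambda^{1/2}\le Y\le\lambda/2).
\end{equation}
So in both cases there is a constant $C_0$ with
\begin{equation}\label{eq:coupling}
|\Xi(\lambda)|\le(\log\lambda)^{C_0}\qquad\text{for all large }\lambda\in\Lnew .
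\end{equation}
We use nothing about $\Lnew$ except interlacing and \eqref{eq:coupling}. The
eigenfunction attached to $\lambda$ is
\begin{equation}\label{eq:green}
g_\lambda=\frac{G_\lambda}{\|G_\lambda\|_2},\qquad
G_\lambda(x)=\sum_{\xi\in\Z^2}\frac{e^{i\langle\xi,x\rangle}}{|\xi|^2-\lambda}.
\end{equation}

\subsection{Results}
Write $dx$ for the uniform probability measure on $\T^2$. Observables are quantized
as in \cite{KU,KLR}; see Section~\ref{sec:quant}.

\begin{theorem}\label{thm:main}
Let $\mu$ be a $\Sym$-invariant probability measure on $S^1$. In both the weak and
the strong coupling quantization, and more generally whenever \eqref{eq:coupling}
holds, there is a sequence $\lambda_j\to\infty$ in $\Lnew$ such that
\[
\langle\Op(f)g_{\lambda_j},g_{\lambda_j}\rangle\longrightarrow
\int_{\T^2\times S^1}f\,dx\,d\mu
\qquad\text{for every }f\in C^\infty(\T^2\times S^1).
\]
\end{theorem}

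\begin{corollary}\label{cor:main}
In either quantization, the momentum push-forwards of the quantum limits of the new
eigenfunctions are exactly the $\Sym$-invariant probability measures on $S^1$.
\end{corollary}

For $0\le\theta\le\pi/4$ let $\nu_\theta$ be the uniform probability measure on the
$\Sym$-orbit of $e^{i\theta}$. We deduce Theorem~\ref{thm:main} from the following
statement, which also counts the eigenfunctions.

\begin{theorem}\label{thm:atoms}
Assume \eqref{eq:coupling}. Let $k\ge1$ and $\theta_1,\dots,\theta_k\in[0,\pi/4]$.
There is a set $\mathcal E\subset\Lnew$ along which $g_\lambda$ has the quantum
limit $dx\times\frac1k\sum_{j}\nu_{\theta_j}$, and which satisfies
\[
\#\{\lambda\in\mathcal E:\lambda\le X\}\ge X\exp\big(-(\log\log X)^{1.1}\big)
\]
for arbitrarily large $X$.
\end{theorem}

\subsection{Discussion}
The closest earlier work is that of Kurlberg, Lester and Rosenzweig \cite{KLR}. Let
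$\mu_n$ be the uniform probability measure on the points $\xi/|\xi|$ with
$|\xi|^2=n$. Weak limits of the $\mu_n$ are called attainable, and they do not form
a convex set \cite{KW}. By \cite[Theorem 1.1]{KLR}, every attainable measure is a
momentum quantum limit. For strong coupling, \cite[Theorem 1.2]{KLR} produces
combinations of two measures $\mu_n$, the second of which is only partly controlled.
Arbitrary convex combinations of two attainable measures are obtained in
\cite[Theorem 1.3]{KLR}, where the conclusion of Corollary~\ref{cor:main} is also
stated. That theorem is restricted to strong coupling, and assumes a lower bound for
the number of solutions of $Q_1p_3-Q_0p_1p_2=4$ in primes from narrow sectors.
Theorem~\ref{thm:main} needs neither restriction, and its proof mixes any number of
circles. We do not prove the hypothesis of \cite{KLR}, and our subsequences are
thinner than the ones found there.

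Ueberschär \cite{Ue} asked for the quantum limits in both coupling regimes.
Corollary~\ref{cor:main} answers this in momentum space. We do not classify the
limits that are not flat in position. For comparison, all invariant measures occur
on the round sphere \cite{JZ}, also after adding point scatterers \cite{Ve}, whereas
for cat maps and hyperbolic surfaces there are strong limits on localization
\cite{FN,AN}.

The arithmetic input belongs to the line of work on two-point correlations begun by
Tao \cite{Ta} and continued by Helfgott and Radziwi\l\l\ \cite{HR} and Pilatte
\cite{Pi}, in which a correlation is dilated by small primes and becomes a bilinear
form on a graph. The two-point Chowla conjecture was recently settled in \cite{OA2}.
The idea of working on integers with unusually many prime factors from each of
several sets, and of comparing the graph with a model in which those primes are
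independent, is due to \cite{OA1}; see also \cite[\S1.2.2]{Wa}.
Section~\ref{sec:corr} follows this strategy, for which we claim no novelty. The
estimates of this type that we know, such as \cite[Theorem 12]{Hu}, concern fixed
forms and save a fixed power of the logarithm. We need coefficients and savings
beyond every such power, so we give a complete proof and assume nothing from these
preprints. For three or more points Chowla's conjecture is open (see \cite{Li}), and
the main new step here is a way of building large clusters from two-point
information.

\subsection{Outline of the proofs}
We look for integers $x+h_j$ with $\mu_{x+h_j}$ close to $\nu_{\theta_j}$. As in
\cite{KLR}, we make $r_j=r(x+h_j)$ very large by inserting many Gaussian primes of
tiny argument. There is then a new eigenvalue close to $x+y$, where $y$ is a zero of
$\Phi(y)=\sum_jr_j/(h_j-y)$, and the $j$th circle carries mass proportional to
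$r_j/(h_j-y)^2$.

To add a circle to such a cluster we must find a suitable integer very near $x+y$.
These integers are so sparse that normally there is none. However, multiplying the
whole cluster by $q^2$, for a prime $q\equiv3\pmod4$, changes neither the $r_j$, nor
the measures, nor the ratios of the masses, and it moves the zero to $q^2(x+y)$.
Each $q$ gives a new attempt. A variance estimate over $q$ shows that some attempt
succeeds, and this variance involves only two-point correlations. Because the new
circle has far fewer lattice points than the old ones, the dilations can be small
enough for the old circles to keep their dominance over the rest of the spectrum.

Section~\ref{sec:corr} proves the correlation estimate and Section~\ref{sec:extend}
the variance estimate. Section~\ref{sec:cluster} builds the clusters and locates the
eigenvalues. The theorems are proved in Section~\ref{sec:proofs}. The appendix
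contains the classical analytic estimates.

\subsection{Notation}
We write $e(t)=e^{2\pi it}$, $[a,b]$ for the least common multiple, $\tau$ for the
divisor function, $c_b$ for Ramanujan's sum and $*$ for Dirichlet convolution. A
prime $p\equiv1\pmod4$ equals $a^2+b^2$ with $0<b<a$, and we put
$\theta_p=\arctan(b/a)$. Any condition on $\theta_p$ includes $p\equiv1\pmod 4$.
Implied constants may depend on $k$, $C_0$ and the fixed exponents $A,C$, and $o(1)$
refers to $X\to\infty$. On a product of probability spaces, $\E_S$ averages over the
coordinates in $S$. A function $\Phi$ on such a space is the orthogonal sum of its
components $\Phi_S=\prod_{i\in S}(1-\E_i)\prod_{i\notin S}\E_i\,\Phi$.

\section{Correlation estimates}\label{sec:corr}

From now on $X$ is large and \emph{good}. This condition excludes exceptional zeros
and holds for arbitrarily large $X$; see Appendix~\ref{app}. Put $\LL=\log X$,
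$\LL_2=\log\log X$, and
\begin{gather*}
s=\lfloor\LL_2^{1/10}\rfloor,\quad\varepsilon=s^{-2},\quad
J=\lfloor\LL^{1/200}\rfloor,\quad\eta=J^{-s/3},\quad E=\exp(\LL_2^{1.05}),\\
T=\exp(\LL^{1/100}),\quad P=\exp(\LL^{1/40}),\quad R=\exp(\LL^{1/20}),\quad
W=\exp(\LL^{0.11}),\quad z=\exp(\LL^{1/5}).
\end{gather*}
Each of $\LL,E,\eta^{-1},T,P,R,W,z,X$ exceeds any fixed power of its predecessor,
and $2^{sJ}(sJ)!=T^{o(1)}$.

By \eqref{eq:kub} there are disjoint sets $\PP_1,\dots,\PP_s$ of primes
$q\in[R,\exp(\LL^{1/10})]$ with $\theta_q\le\varepsilon$ and
$\sigma_i:=\sum_{q\in\PP_i}1/q\in[1,2]$. Let $\PP$ be their union. Put
$w(Q)=\prod_i\sigma_i^{-1}$ if $Q$ is a product of one prime from each $\PP_i$, and
$w(Q)=0$ otherwise. Let $\vartheta\ge0$ be a smooth, even, $\pi/2$-periodic function
of mean one, obtained by rescaling a fixed bump function so that it is supported
within $\varepsilon$ of $\frac\pi2\Z$. Given $\theta\in[0,\pi/4]$, define the
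following functions, which vanish in all other cases:
\begin{itemize}
\item $\gamma_1(p)$ is constant on the primes $P<p\le2P$ with
$|\theta_p-\theta|\le\varepsilon$;
\item $\gamma_2(p)$ is proportional to $\vartheta(\theta_p)\log p$ for
$X^{1/10}<p\le2X^{1/10}$;
\item $\Lambda_\varepsilon(p)=2\vartheta(\theta_p)\log p$ for $p>X^{1/2}$;
\item $\Lambda^\sharp(m)=4\prod_{2<p<z}(1-1/p)^{-1}$ if $m>X^{1/2}$,
$m\equiv1\pmod4$ and $m$ has no prime factor below $z$.
\end{itemize}
We normalize so that $\sum_p\gamma_i(p)/p=1$. Then $\gamma=w*\gamma_1*\gamma_2$ has
$\sum_u\gamma(u)/u=1$. Set
\[
\beta=\beta_\theta=\gamma*\Lambda_\varepsilon,\qquad
\beta^\sharp=\gamma*\Lambda^\sharp,\qquad
\alpha=\gamma_1*\gamma_2*(\Lambda_\varepsilon-\Lambda^\sharp),\qquad
\beta^\flat=\beta-\beta^\sharp=w*\alpha .
\]
These four functions are bounded by $\LL^3$ on $[1,X^2]$ and are supported on
integers with no prime factor below $P$. No integer in the support of $\alpha$ has a
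factor in $\PP$. Each $n\in\supp\beta$ is a product of $s+3$ distinct primes, one
with $|\theta_p-\theta|\le\varepsilon$ and the others with $\theta_p\le\varepsilon$.

\begin{proposition}\label{prop:corr}
Let $A>0$. Let $a_1,a_2,M,|h|$ be positive integers not exceeding $E^3$, and let
$I\subset[X/E^3,XE^3]$ be an interval. Then, for any $n_0$,
\[
\sum_{\substack{n_1\in I,\ n_1\equiv n_0\ (M)\\ a_2n_2-a_1n_1=h}}
\beta^\flat(n_1)\beta^\flat(n_2)\ll XE^{-A}.
\]
\end{proposition}

\subsection{The dilation graph}
Let $\Omega=\prod_{q\in\PP}\Z/q\Z$ with the uniform probability measure. For $Y$ in
$\Omega$ or $\Z$, let $D(Y)$ be the product of the primes of $\PP$ dividing $Y$. Let
$\DD$ be the set of squarefree integers made of exactly $J$ primes from each
$\PP_i$. A \emph{kernel} is a function $K(D,D',t)$ that vanishes unless
$D,D'\in\DD$, $(D,D')\mid t$ and $|t|\le W$. Put
\[
K^*(D,t)=\sum_{d\mid D}\ \max_{D':\,(D,D')=d}|K(D,D',t)|.
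\]
We call $K$ \emph{$(\rho,\delta)$-spread} if
\[
\sum_tK^*(D,t)\le\rho,\qquad\sum_{t\equiv c\ (q)}K^*(D,t)\le\delta
\]
for all $D\in\DD$, all $q\in\PP$ with $q\nmid D$ and all $c$, and if the same holds
for the adjoint kernel $\overline{K(D',D,-t)}$. The \emph{model forms} of $K$ are
\[
\mathcal M_\xi(f,g)=\sum_{D,D',t}\frac{K(D,D',t)e(\xi t)}{[D,D']}f(D)g(D')
\qquad(\xi\in\R),
\]
and for functions on $\DD$ we write $\|f\|^2=\sum_D|f(D)|^2/D$.

\begin{lemma}\label{lem:transfer}
Let $K=K_1+K_2$, where $K_i$ is $(\rho_i,\delta_i)$-spread with $\rho_i\le R$ and
$\rho_i\delta_i\le(2/J)^s$. Suppose that the model forms of $K$ satisfy
$|\mathcal M_\xi(f,g)|\le\frac12\eta\|f\|\|g\|$ for all $\xi,f,g$. Then, for
$Z\ge X^{1/2}$ and any functions $F,F'$ on $\Z$ bounded by $1$,
\[
\sum_{Z<N\le2Z}\sum_{N'}F(N)F'(N')K(D(N),D(N'),N'-N)
\ll\eta Z\sum_{D\in\DD}\frac1D+\frac ZW.
\]
\end{lemma}

The proof needs two lemmas. Put $\ell=\lceil10\log W\rceil$ and
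$n_*=\lfloor\LL^{1/4}\rfloor$, so that $\ell\log W=o(n_*)$. Call a function $\Phi$
on $\Omega$ \emph{local} if $|\Phi|\le1$ and $\Phi(Y)$ is determined by the numbers
$D(Y+x_i)$ for some set of at most $2\ell+1$ integers $x_i$.

\begin{lemma}\label{lem:local}
Let $\Phi$ be local. Then $\sum_Se^{|S|}\|\Phi_S\|_2^2\le e^{O(\ell s)}$, and this
remains true after fixing some of the coordinates. The mean of $\Phi$ over any
interval of integers of length at least $X^{1/2}$ is $\E\Phi+O(e^{-n_*})$.
\end{lemma}

\begin{proof}
Call $q$ special for $Y$ if it divides some $Y+x_i$. Let $\epsilon_q$ be the operator
that substitutes a fixed non-special residue in the coordinate $q$. The function
$\prod_{q\in S}(1-\epsilon_q)\Phi$ is bounded by $2^{|S|}$, and vanishes unless every
$q\in S$ is special. Its $S$-component is $\Phi_S$, because
$(1-\E_q)\epsilon_q=0$. Hence $\|\Phi_S\|_2^2\le\prod_{q\in S}4(2\ell+1)/q$. As
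$\sum_{q\in\PP}1/q\le2s$, the first claim follows.

For the second, write $\Phi=\sum_S\Phi^S$ with
$\Phi^S=\prod_{q\in S}(1-\epsilon_q)\prod_{q\notin S}\epsilon_q\Phi$. The function
$\Phi^S$ has period $\prod_{q\in S}q$, which is $X^{o(1)}$ for $|S|\le n_*+1$. So the
two means of $\Phi'=\sum_{|S|\le n_*}\Phi^S$ differ by $O(X^{-1/3})$. If $Y$ has $v$
special primes, then $\Phi'(Y)=\Phi(Y)$ for $v\le n_*$, and otherwise
\[
|\Phi(Y)-\Phi'(Y)|\le1+\sum_{j\le n_*}2^j\binom vj\ll3^{n_*}\binom v{n_*+1}.
\]
Both means of $\binom v{n_*+1}$ are
$\ll(2s(2\ell+1))^{n_*+1}/(n_*+1)!\ll10^{-n_*}$.
\end{proof}

Let $F$ be a function on $\Omega$ supported on $\mathcal V=\{Y:D(Y)\in\DD\}$. For
$D\in\DD$ put $F_D(Y)=F(Y')1_{D(Y')=D}$, where $Y'$ is $Y$ with the coordinates
$q\mid D$ set to zero. Then $F=\sum_D1_{D\mid Y}F_D$ and
$\|F\|_2^2=\sum_D\|F_D\|_2^2/D$. Define
\[
\Inf(F)=\sum_D\frac1D\sum_q\|(1-\E_q)F_D\|_2^2
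=\sum_D\frac1D\sum_S|S|\,\|(F_D)_S\|_2^2,
\]
and
\[
(\mathbf A_\xi F)(Y)=\sum_tK(D(Y),D(Y+t),t)\,e(\xi t)F(Y+t).
\]

\begin{lemma}\label{lem:influence}
If $K$ is $(\rho,\delta)$-spread and $F,G$ are supported on $\mathcal V$, then
\begin{multline*}
\E[G\,\mathbf A_\xi F]=\sum_{D,D',t}\frac{K(D,D',t)e(\xi t)}{[D,D']}\,
\E\big[G_D(Y)F_{D'}(Y+t)\big]\\
+O\Big(e^{2s}(\rho\delta)^{1/2}
\big(\Inf(G)^{1/2}\|F\|_2+\|G\|_2\Inf(F)^{1/2}\big)\Big).
\end{multline*}
\end{lemma}

\begin{proof}
Given $D,D',t$, write $d=(D,D')$, $D=dQ$ and $D'=dQ'$. Let $G^\ev$ be $G_D(Y)$ with
the coordinates $q\mid Q'$ of $Y$ set equal to $-t$, and let $G^\av$ be its average
over those coordinates. Define $F^\ev,F^\av$ from $F_{D'}(Y+t)$ by setting the
coordinates $q\mid Q$ of $Y$ to zero, or by averaging over them. The event
$\{D\mid Y,\ D'\mid Y+t\}$ has probability $1/[D,D']$. Hence the left side and the
main term are the sums of
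\[
\frac{Ke(\xi t)}{[D,D']}\E[G^\ev F^\ev]\qquad\text{and}\qquad
\frac{Ke(\xi t)}{[D,D']}\E[G^\av F^\av]
\]
respectively. In both we may insert the indicator $I$ of the event that no
$q\nmid DD'$ divides $Y$ or $Y+t$. Put
$\mathcal Q(\Theta)=\sum_{D,D',t}|K|\,[D,D']^{-1}\E[I|\Theta|^2]$. By
Cauchy--Schwarz, the difference is at most
\[
\mathcal Q(G^\ev-G^\av)^{1/2}\mathcal Q(F^\ev)^{1/2}
+\mathcal Q(G^\av)^{1/2}\mathcal Q(F^\ev-F^\av)^{1/2}.
\]

Fix $D,t,d$, and let $\Phi$ be any function of the coordinates $q\nmid D$. The
events ``the primes $q\nmid D$ dividing $Y+t$ are exactly those of $Q'$'' are
disjoint for distinct $Q'$, and $\sum1/Q'\le e^{2s}$. Therefore
\begin{equation}\label{eq:evav}
\sum_{Q'}\frac1{Q'}\E[I|\Phi^\ev|^2]\le\|\Phi\|_2^2,\qquad
\sum_{Q'}\frac1{Q'}\E[|\Phi^\av|^2]\le e^{2s}\|\Phi\|_2^2 .
\end{equation}
With $\Phi=G_D$ this gives
$\mathcal Q(G^\ev),\mathcal Q(G^\av)\le e^{2s}\rho\|G\|_2^2$.

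Let $\pi_{q,c}$ be the orthogonal projection, in the coordinate $q$, onto the span
of $1_{Y\equiv c\,(q)}-1/q$. For a function annihilated by $\pi_{q,c}$, evaluating
that coordinate at $c$ is the same as averaging over it. So $G^\ev-G^\av$ is
unchanged if we replace $G_D$ by
\[
\Phi=G_D-\prod_{q\nmid D}(1-\pi_{q,-t})G_D,\qquad\text{for which}\qquad
\|\Phi\|_2^2\le\sum_{q\nmid D}\|\pi_{q,-t}G_D\|_2^2 .
\]
A direct computation gives $\sum_{c\bmod q}\pi_{q,c}=(1-1/q)^{-1}(1-\E_q)$. Hence,
by \eqref{eq:evav},
\[
\mathcal Q(G^\ev-G^\av)\ll e^{2s}\sum_D\frac1D\sum_{q\nmid D}\sum_tK^*(D,t)
\|\pi_{q,-t}G_D\|_2^2\ll e^{2s}\delta\Inf(G).
\]
The adjoint kernel gives the same bounds for $F$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:transfer}]
Apply Lemma~\ref{lem:influence} to $K_1$ and $K_2$ and add. Fourier expansion on the
cyclic group $\Omega$ turns the main term into
$\sum_\zeta\mathcal M_{\xi+\zeta}(\widehat{G_\bullet}(-\zeta),
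\widehat{F_\bullet}(\zeta))$. By Cauchy--Schwarz and Parseval,
\begin{equation}\label{eq:key}
|\E[G\,\mathbf A_\xi F]|\le\tfrac12\eta\|G\|_2\|F\|_2
+o(\eta n_*^{-1/2})\big(\Inf(G)^{1/2}\|F\|_2+\|G\|_2\Inf(F)^{1/2}\big).
\end{equation}
The same holds for the adjoint kernel, and so for the two Hermitian parts of $K$.
We may therefore assume that the matrices
$\mathcal A_Y(x,x')=K(D(Y+x),D(Y+x'),x'-x)$ are Hermitian. Their absolute row sums
are at most $2R$.

Let $F_j=\mathbf A_\xi^j1_{\mathcal V}$ for $j\le\ell$. Expanding over walks writes
$F_j$ as a combination of local functions whose coefficients have total size at most
$W^{2j}$. By Lemma~\ref{lem:local}, the components with $|S|>n_*$ contribute at most
$n_*e^{-n_*}W^{O(\ell)}$ to $\Inf(F_j)$. Thus
\[
\Inf(F_j)\le n_*\big(\|F_j\|_2^2+\eta^{2\ell}\big).
\]
We claim that $\|F_j\|_2\le\eta^j$. This is clear for $j=0$. If it holds for some
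$j<\ell$ and fails for $j+1$, then \eqref{eq:key} with $F=F_j$ and
$G=\overline{F_{j+1}}$ gives
$\|F_{j+1}\|_2^2\le(\frac12+o(1))\eta^{j+1}\|F_{j+1}\|_2$, a contradiction.

Since $F_\ell(Y)=\sum_t\mathcal A_Y^\ell(0,t)e(\xi t)$, integration over
$\xi\in[0,1]$ gives $\E\,\mathcal A_Y^{2\ell}(0,0)\le\eta^{2\ell}$. Let
$\mathcal A=\mathcal A_0$. Expanding over closed walks and using
Lemma~\ref{lem:local}, we see that $\mathcal A^{2\ell}(N,N)$ has mean at most
$2\eta^{2\ell}$ on any interval of length at least $X^{1/2}$.

Cover $(Z,2Z]$ by consecutive intervals $I$ of length $\lceil W\rceil$. By Jensen's
inequality, $\|1_I\mathcal A\|^{2\ell}\le\sum_{N\in I}\mathcal A^{2\ell}(N,N)$. So
$\|1_I\mathcal A\|\le e\eta$ for all but $O(Ze^{-2\ell})$ of the intervals, and the
exceptions contribute $O(Z/W)$. Each other interval contributes at most $e\eta$
times the number of $N$ with $D(N)\in\DD$ in $I$ and its two neighbours. There are
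at most $3Z\sum_{\DD}1/D$ such $N$ in $[1,3Z]$.
\end{proof}

\subsection{A comparison kernel}
Fix $h$ with $0<|h|\le E^3$, and a completely multiplicative function $\phi$ of
modulus one on $\PP$. A random prime of type $i$ takes the value $q\in\PP_i$ with
probability $1/(\sigma_iq)$. Let $\mathcal I=\{1,\dots,s\}\times\{1,\dots,J-1\}$,
let $\mathbf p=(p_\iota)_{\iota\in\mathcal I}$ be independent random primes whose
types are given by the first index, and let $d=\prod p_\iota$.

Given $S,S'\subset\mathcal I$, form a list of $sJ$ primes by replacing the $p_\iota$
with $\iota\in S$ by independent copies and appending one new prime of each type.
Let $D$ be its product. Form $D'$ in the same way from $S'$, using further
independent primes. Put
\[
d_1=\prod_{\iota\in S\cup S'}p_\iota,\qquad d_0=d/d_1,
\]
and let $\mathcal G$ be the event that $D,D'\in\DD$ and $(D,D')=d_0$. The variable
$D$ takes a value $D_1\in\DD$ with probability $c_0/D_1$, where
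$c_0=J!^s\prod\sigma_i^{-J}$. In particular $\sum_\DD1/D\le c_0^{-1}$, and
$c_0=T^{o(1)}$.

We next define a weight $\psi$ on $\Z$. If $S=S'=\emptyset$, let $\psi=1_{\{0\}}$.
If $|S|,|S'|\ge2$, fix a partition of $S\cup S'$ into nonempty sets $S_1\subset S$
and $S_2\subset S'$. Let $x_i=\prod_{\iota\in S_i}p_\iota$, let $X_i$ be the power of
$2$ with $X_i\le x_i<2X_i$, and put
\[
V=\lfloor X_1X_2/T^2\rfloor,\qquad
\psi(v)=\frac{1_{1\le v\le V}}V\sum_{b\le T^2}c_b(v).
\]
In both cases extend $\psi$ by zero to $\R$, and define
\[
K_{S,S'}(D_1,D_2,t)=\frac{[D_1,D_2]}{c_0}\,
\E\Big[1_{\mathcal G}\,1_{D=D_1,\,D'=D_2}\,\overline{\phi(d)}\,
\psi\Big(\frac t{d_0}-hd_1\Big)\Big].
\]
Finally, with $a_S=(-1)^{|S|}(|S|-1)$, let
\[
K_1=K_{\emptyset,\emptyset},\qquad K_2=-\sum_{|S|,|S'|\ge2}a_Sa_{S'}K_{S,S'}.
\]

\begin{lemma}\label{lem:model}
The model forms of $K_1+K_2$ satisfy
$\mathcal M_\xi(f,g)\ll J^{-s/2}\|f\|\|g\|$.
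\end{lemma}

\begin{proof}
Extend $f,g$ by zero outside $\DD$, and normalize so that
$\E|f(D)|^2=\E|g(D')|^2=1$. We must show that
$c_0\mathcal M_\xi(f,g)\ll J^{-s/2}$.

Put $\widehat\psi(t)=\sum_v\psi(v)e(tv)$. The fractions with denominator at most
$T^2$ are $T^{-4}$-separated, and $V\ge R$. Summing geometric series therefore gives
$\widehat\psi\ll1$, and
\begin{equation}\label{eq:major}
\widehat\psi(t)=1+O(1/T)\quad\text{if $t$ is within $T/(X_1X_2)$ of such a fraction.}
\end{equation}
Let $\tilde f(\mathbf p)$ be the average of $f$ over the appended primes when
$S=\emptyset$, and define $\tilde g$ likewise. Given either list, a non-shared entry
of the other coincides with one of its entries with probability at most $(sJ)^2/R$.
By Cauchy--Schwarz we may drop $1_{\mathcal G}$ at this cost. So $c_0$ times the
model form of $K_{S,S'}$ equals
\[
\E\big[\overline{\phi(d)}e(\xi hd)\,\widehat\psi(\xi d_0)\,
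\E_S\tilde f\cdot\E_{S'}\tilde g\big]+O((sJ)^2/R).
\]

For integers $n\ge0$ we have $\sum_{j\ge2}(-1)^j(j-1)\binom nj=1_{n\ge2}$. Thus
$\sum_{|S|\ge2}a_S\E_S$ is the orthogonal projection onto the components that are
constant in at least two coordinates. The rest of $\tilde f$ consists of those
components of $f$, as a function of $sJ$ primes, that are constant in the $s$
appended coordinates and in at most one more. Now $f$ is symmetric in the $J$ primes
of each type, and these components form a proportion at most $2J^{-s}$ of each orbit
under this symmetry. So the rest has mean square at most $2J^{-s}$. The same holds
for $g$. It remains to show that, for $|S|,|S'|\ge2$,
\begin{equation}\label{eq:bil}
\E\big[\overline{\phi(d)}e(\xi hd)\,(1-\widehat\psi(\xi d_0))\,
\E_S\tilde f\cdot\E_{S'}\tilde g\big]\ll T^{-1/3}.
\end{equation}

Fix the primes in $d_0$ and the values $X_1,X_2$, for which there are at most
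$\LL^2$ choices. Choose a reduced fraction $c/b$ with $b\le X_1X_2/T$ and
$|\xi hd_0-c/b|\le T/(bX_1X_2)$. If $b\le T$, then \eqref{eq:major} applies to
$t=\xi d_0$ and we save a factor $T$. If $b>T$, Vinogradov's bilinear estimate
\cite[Ch.~13]{IK} bounds the squared norm of the matrix
$(e(\xi hd_0x_1x_2))_{X_i\le x_i<2X_i}$ by
\[
\ll(X_1X_2/b+X_1+X_2+b)\log2b\ll X_1X_2\LL/T.
\]
The function $\E_S\tilde f$ does not depend on the primes in $x_1$, and
$\E_{S'}\tilde g$ does not depend on those in $x_2$. Each value of $x_i$ has
probability at most $(sJ)!/X_i$. So the contribution is
$\ll(sJ)!(\LL/T)^{1/2}$ times the conditional $L^2$ norms of the two functions.
Cauchy--Schwarz over the primes in $d_0$ gives \eqref{eq:bil}.
\end{proof}

\begin{lemma}\label{lem:cut}
For $Z\ge X^{1/2}$ and functions $F,F'$ bounded by $1$,
\[
c_0\sum_{Z<N\le2Z}\sum_{N'}F(N)F'(N')(K_1+K_2)(D(N),D(N'),N'-N)\ll\eta Z.
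\]
\end{lemma}

\begin{proof}
For $|S|,|S'|\ge2$ we have $\psi\ll T^6/d_1$, and
$d_1/2\le|t|/d_0\le2|h|d_1$ on the support of $K_{S,S'}$. Hence
$|K_{S,S'}(D,D',t)|\le T^7(D,D')/|t|$, and this kernel vanishes unless
$R\le|t|/(D,D')\le W$. It follows that $K_2$ is $(T^8,T^8/R)$-spread.

We have $|K_1(D,D',t)|\le J^{-s}$. Moreover $K_1$ vanishes unless $t=hD/Q$, where
$Q=D/(D,D')$ is one of the $J^s$ divisors of $D$ with $w(Q)\ne0$. Call $D$
\emph{regular} if, for each $q\in\PP$ with $q\nmid D$, no residue class modulo $q$
contains more than $2^s$ of these divisors. The restriction of $K_1$ to regular
$D,D'$ is $(1,(2/J)^s)$-spread. Restriction does not increase the norm of a model
form, so Lemma~\ref{lem:transfer} applies to the restriction of $K_1+K_2$.

If $D$ is not regular, it has divisors $Q_1\equiv Q_2\equiv Q_3\pmod q$ of the above
kind such that $Q_1\ne Q_2$ and some prime $p\mid Q_3$ does not divide $Q_1Q_2$. In a
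random list there are at most $sJ^{3s}$ choices for their positions. Given all
entries except $p$, there are at most $\LL$ primes $q\mid Q_1-Q_2$. For each of them
$p$ must lie in one class modulo $q$, which has probability $\ll\LL/R$. So the sum of
$1/D$ over irregular $D$ is at most $c_0^{-1}R^{-1/2}$. The terms with $D(N)$ or
$D(N')$ irregular therefore contribute $\ll ZT^8R^{-1/2}$.
\end{proof}

\subsection{The proof of Proposition~\ref{prop:corr}}
Write $\beta^\flat=w*\alpha$, and absorb $a_1,a_2$ into the arguments of $\alpha$.
The resulting variables have size $X^{1+o(1)}$, so we may restrict the first to
$[X^{0.99},X^{1.01}]$. Since $n_1$ is coprime to $M$, Dirichlet characters $\chi$
detect the congruence. Smoothing within $X^{1/2}$ of the endpoints of $I$, at
negligible cost, we replace $(n_1/X)1_I(n_1)$ by $\int\Upsilon(t)n_1^{it}\,dt$ with
$\int|\Upsilon|\ll E^4$. It is thus enough to prove
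\begin{equation}\label{eq:C}
\mathcal C:=\sum_{Q'm'-Qm=h}\frac{w(Q)w(Q')\phi(Q)\alpha_1(m)\alpha_2(m')}{Qm}
\ll\eta\LL^7 .
\end{equation}
Here $\phi(n)=\chi(n)n^{it}$. The function $\alpha_1$ is bounded by $\LL^3$ and
supported on integers in $[X^{0.99},X^{1.01}]$ with no factor in $\PP$, and
$\alpha_2(m')=1_{a_2\mid m'}\alpha(m'/a_2)$.

For $D\in\DD$ and $m$ with no factor in $\PP$, put $F(Dm)=\phi(D)\alpha_1(m)$ and
$F'(Dm)=\alpha_2(m)$. Let $F,F'$ vanish elsewhere, and set
\[
\Sigma(K)=c_0\sum_{N,N'}\frac{F(N)F'(N')}NK(D(N),D(N'),N'-N).
\]
Lemma~\ref{lem:cut}, applied dyadically, gives $\Sigma(K_1+K_2)\ll\eta\LL^7$. By
definition,
\[
\Sigma(K_{S,S'})=\E\Big[1_{\mathcal G}\,\overline{\phi(d)}\phi(D)\frac{D'}{d_0}
\sum_{m,m'}\frac{\alpha_1(m)\alpha_2(m')}m\,
\psi\Big(\frac{D'm'-Dm}{d_0}-hd_1\Big)\Big].
\]
If $S=S'=\emptyset$, then $D=dQ$ and $D'=dQ'$, where $Q$ has probability $w(Q)/Q$.
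The equation $Q'm'-Qm=h$ forces $(Q,Q')=1$, and then $\mathcal G$ has conditional
probability $1+O((sJ)^2/R)$. So $\Sigma(K_1)=\mathcal C+O(T/R)$. It remains to show
that $\Sigma(K_{S,S'})\ll1/T$ when $|S|,|S'|\ge2$.

Condition on $\mathbf p$. Write $D=d_0d_2u$ and $D'=d_0d_3u'$, where $d_2$ and $d_3$
are the products of the $p_\iota$ over $S'\setminus S$ and $S\setminus S'$, and
$u,u'$ are the independent products of the new primes. The event $\mathcal G$ says
that $d_0d_2d_3uu'$ is squarefree. Put $n_1=um$, $n=u'm'$ and $H_0=V/d_3$. The weight
$\psi$ restricts $n$ to the interval
\[
y<n\le y+H_0,\qquad y=(d_2n_1+hd_1)/d_3 .
\]
Since $|S|,|S'|\ge2$, both $V/d_2$ and $V/d_3$ are at least $R$. Also
$d_3|\psi|\le T^4/H_0$, and a value $u$ has probability at most $(sJ)!/u$. We may
drop the condition $(u,u')=1$, because the terms with a common prime contribute
\[
\ll T^5\sum_{q\in\PP}\ \sum_{\substack{n_1\le X^2\\ q\mid n_1}}\frac1{n_1}
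\Big(\frac1q+\frac1{H_0}\Big)\ll\frac{T^6}R.
\]
The remaining conditions on $u$ and on $u'$ are separate. Opening the Ramanujan sums,
we bound the conditional expectation by
\[
T^5\max_{\substack{b\le T^2\\ c\bmod b}}\
\sum_{X^{0.99}\le n_1\le X^{1.02}}\frac{|\mathcal T(y)|}{n_1},\qquad
\mathcal T(y)=\frac1{H_0}\sum_{y<n\le y+H_0}(g*\alpha_2)(n)e(cn/b),
\]
where $|g|\le1$ and $g$ is supported on products $u'\le W$ of primes of $\PP$.
Consecutive values of $y$ differ by $d_2/d_3\le H_0/R$, and a shift of this size
changes $\mathcal T$ by $O(\LL^3/R)$. So the sum over $n_1$ is
\[
\ll\int_{X^{0.98}}^{X^{1.03}}|\mathcal T(y)|\,\frac{dy}y+\frac{\LL^4}R .
\]
After dividing $n$, $y$ and $H_0$ by $a_2$, Lemma~\ref{lem:short} bounds this by
$O(T^{-6})$. This proves \eqref{eq:C}, and with it the proposition. \qed

\section{Almost primes near dilates}\label{sec:extend}

Fix $k\ge1$. Put $\kappa=1/(100(k+2))$ and
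\[
U=\LL_2^{1/50},\qquad H=\lfloor\exp(\LL_2^{1+\kappa/2})\rfloor,\qquad
\omega_j=\lfloor\LL_2^{1+(k+2-j)\kappa}\rfloor\quad(0\le j\le k+1).
\]
Note that $H$ exceeds every fixed power of $\LL$, and that $\omega_j\le\LL_2^{1.01}$.
By \eqref{eq:kub} we can choose $\sum_j\omega_j$ disjoint sets of primes
$p\in[e^U,e^{2U}]$ with $\theta_p\le\LL_2^{-2}$, each with reciprocal sum in
$[\LL_2^{-4},2\LL_2^{-4}]$. Assign $\omega_j$ of these sets to the level $j$, and let
$\mathcal B_j$ consist of the products of one prime from each set of level $j$.

\begin{proposition}\label{prop:extend}
Fix $C>0$ and $1\le j\le k+1$, and let $\theta\in[0,\pi/4]$ and $X\le Z\le XE$.
Let $M\le E$ be four times a product of at most $\LL_2^2$ primes, each at least
$e^U$ and none of level $j$. Let $\mathcal S\subset(Z,2Z]$ be a set of at least
$Z/(M\LL^C)$ integers congruent to $a$ modulo $M$. Suppose that
\[
\exp(\omega_j\LL_2^{\kappa/2})\le q_0\le E^{1/2},
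\]
and that for each prime $q\equiv3\pmod4$ in $(q_0,2q_0]$ we are given a set
$I_q\subset[-E,E]$ of $H$ consecutive integers. Then there are such a prime
$q\nmid M$, an $h\in I_q$ and a $B\in\mathcal B_j$ for which
\[
\#\{x\in\mathcal S:\ q^2x+h\in B\cdot\supp\beta_\theta\}\ge\frac Z{MB\LL^{C+3}}.
\]
\end{proposition}

Let $\varrho=\sum_{B\in\mathcal B_j}1/B\ge\LL_2^{-4\omega_j}$, and put
\[
\bb(n)=\frac1\varrho\sum_{B\in\mathcal B_j,\ B\mid n}\beta(n/B).
\]
Define $\bb^\sharp$ and $\bb^\flat$ from $\beta^\sharp$ and $\beta^\flat$ in the same
way. At most one $B$ contributes to each sum, so these functions are bounded by
$\LL_2^{5\omega_j}$ on $[1,X^2]$.

Call a form $L(x)=q^2x+h$, with $q$ as above and $h\in I_q$, \emph{admissible} if
$q\nmid Mh$, $L(a)\equiv1\pmod4$ and $(L(a),M)=1$. Two distinct admissible forms
$L=q^2x+h$ and $L'=q'^2x+h'$ have determinant $\Delta=q^2h'-q'^2h$ with
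$0<|\Delta|\le E^3$. Put $c_M=4\prod_{2<p\mid M}(1-1/p)^{-1}$, so that
$4\le c_M\le5$. Let $\E_x$ be the mean over all $x\equiv a\pmod M$ in $(Z,2Z]$, and
let $\E_L$ be the mean over admissible forms.

\begin{lemma}\label{lem:variance}
We have $\E_x|\E_L\bb(L(x))-c_M|^2\ll H^{-1/50}$.
\end{lemma}

\begin{proof}
We first count admissible forms. Fix $q\nmid M$ and a residue class modulo
$b\le H^{1/10}$, where $(b,M)=1$. The number of $h\in I_q$ in this class for which
$q^2x+h$ is admissible is
\begin{equation}\label{eq:brun}
H/(c_Mb)+O(H^{2/3}).
\end{equation}
Indeed, $q>H$, so the condition $q\nmid h$ removes at most one value. For the odd
primes dividing $M$, truncate inclusion--exclusion after
$v=\lfloor\log H/(4\log\LL_2)\rfloor$ primes. There are $O(H^{0.6})$ terms, and the
omitted density is $\ll(\LL_2^2e^{-U})^v\ll1/H$. In particular there are at least
$q_0$ admissible forms. So on expanding a square, the terms $L=L'$ contribute
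$\ll\LL_2^{10\omega_j}/q_0\ll1/H$.

Let $L\ne L'$. For $B,B'\in\mathcal B_j$, the pairs $n_1=L(x)/B$, $n_2=L'(x)/B'$ are
the solutions of $q^2B'n_2-q'^2Bn_1=\Delta$ with $n_1$ in an interval and in one
class modulo $q^2M$. As $B,B',\varrho^{-1}\le E$, Proposition~\ref{prop:corr} gives
$\E_x\bb^\flat(L(x))\bb^\flat(L'(x))\ll1/E$. Hence
$\E_x|\E_L\bb^\flat(L(x))|^2\ll1/H$, and it remains to treat $\bb^\sharp$.

Introduce the periodic function
\[
f(n)=\frac1\varrho\sum_{B\in\mathcal B_j,\ B\mid n}\ \prod_{p\le H,\ p\nmid M}
\frac{1_{p\nmid n/B}}{1-1/p},
\]
and let $\mathfrak S(L,L')$ be the mean of $f(L(x))f(L'(x))$ over a period. We claim
that, for $L\ne L'$,
\begin{equation}\label{eq:moments}
\begin{aligned}
\E_x\bb^\sharp(L(x))&=c_M+O(H^{-1/2}),\\
\E_x\bb^\sharp(L(x))\bb^\sharp(L'(x))
&=c_M^2\,\mathfrak S(L,L')(1+O(H^{-1/2}))+O(X^{-1/2}).
\end{aligned}
\end{equation}
For the second formula, open $\beta^\sharp=\gamma*\Lambda^\sharp$ and fix $B,B'$ and
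$u,u'\in\supp\gamma$ with $Bu\mid L(x)$ and $B'u'\mid L'(x)$. We must have
$(u,u')=1$, because a common prime would exceed $P$ and divide $\Delta$. Apply
\eqref{eq:fl} to the two cofactors. As $u,u'\le X^{0.101}$, the remainder terms
contribute $O(X^{-1/2})$ in total. The main term is a product of local factors. The
primes dividing $M$ give $c_M^2$, and the other primes $p\le H$ give the
$(B,B')$-term of $\mathfrak S$. A prime $p\mid uu'$ gives $p^{-1}(1+O(1/p))$. Any
other prime gives $1+O(1/p)$ if it divides $qq'\Delta$, and $1+O(1/p^2)$ if not.
Finally $\sum_{(u,u')=1}\gamma(u)\gamma(u')/(uu')=1+O(\LL^2/P)$. This proves the
second formula. The first is proved in the same way, since $f$ has mean one.

Choose $B\in\mathcal B_j$ at random with probability $1/(\varrho B)$. Then $f(n)$ is
the expected value of
\[
\prod_{p\mid B}\Big(1+c_p(n)-\frac{c_{p^2}(n)}{p-1}\Big)
\prod_{p\le H,\ p\nmid MB}\Big(1-\frac{c_p(n)}{p-1}\Big).
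\]
A given product $B_0$ of primes of level $j$ divides $B$ with probability at most
$\prod_{p\mid B_0}\LL_2^4/p$. Hence $f=\sum_{(b,M)=1}\widehat f(b)c_b$, where
$\widehat f(1)=1$ and
\[
|\widehat f(b)|\le\frac1{\varphi(b)}\prod_{p\mid b,\ p\ge e^U}(1+\LL_2^4)\ll b^{-0.9}.
\]
Only integers $b$ composed of primes $p\le H$ occur, and $q,q'>H$. So
$\mathfrak S(L,L')=\sum_b\widehat f(b)^2c_b(\Delta)$. Since
$|c_b(\Delta)|\le(b,\Delta)$, the terms with $b>H^{1/10}$ contribute
\[
\ll H^{-0.03}\sum_b\frac{(b,\Delta)}{b^{3/2}}
\ll H^{-0.03}\sum_{v\mid\Delta}v^{-1/2}
\ll H^{-0.03}\exp\big(O(\sqrt{\log E})\big)\ll H^{-1/50}.
\]
For $1<b\le H^{1/10}$, formula \eqref{eq:brun} shows that the mean of $c_b(\Delta)$
over $h$, with $q,q',h'$ fixed, is $O(b^2H^{-1/3})$. So the mean of
$\mathfrak S(L,L')$ over $L\ne L'$ is $1+O(H^{-1/50})$. The lemma now follows from
\eqref{eq:moments}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:extend}]
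The set $\mathcal S$ has relative density $\gg\LL^{-C}$ in its progression. By
Lemma~\ref{lem:variance} and Cauchy--Schwarz, the mean of $\E_L\bb(L(x))$ over
$x\in\mathcal S$ is $c_M+o(1)\ge1$. So some admissible $L$ has
$\sum_{x\in\mathcal S}\bb(L(x))\ge|\mathcal S|$. By the definition of $\varrho$, some
$B$ then has $\sum_{x\in\mathcal S,\,B\mid L(x)}\beta(L(x)/B)\ge|\mathcal S|/B$.
Now use $\beta\le\LL^3$.
\end{proof}

\section{New eigenvalues near clusters of almost primes}\label{sec:cluster}

Fix $\theta_1,\dots,\theta_k$, and put $\theta_0=\theta_{k+1}=0$. Let $\mathcal N_j$
be the set of integers $v^2Bn$, where $v$ is composed of primes congruent to $3$
modulo $4$, $B\in\mathcal B_j$ and $n\in\supp\beta_{\theta_j}$. On $\mathcal N_j$ the
function $r$ has the constant value $r_j=2^{\omega_j+s+5}$. We have
$r_j=r_{j-1}^{o(1)}$ and $H=r_{k+1}^{o(1)}$. The main result of this section is the
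following.

\begin{proposition}\label{prop:eigen}
Assume \eqref{eq:coupling}. There are $Z\in[X,XE]$, distinct integers
$h_0,\dots,h_{k+1}$ with $|h_j|\le2r_0$, a number $\mm\ge H$, and a set of at least
$Z/E^2$ integers $x\in(Z,2Z]$ with the following properties. We have
$x+h_j\in\mathcal N_j$ for all $j$, and there is a $\lambda=\lambda(x)\in\Lnew$ such
that
\[
\frac{r(x+h_j)}{(x+h_j-\lambda)^2}=(1+o(1))\mm\quad(1\le j\le k),\qquad
\sum_{m\ne x+h_1,\dots,x+h_k}\frac{r(m)}{(m-\lambda)^2}=o(\mm).
\]
The numbers $\lambda(x)$ are distinct and lie in $[Z/2,3Z]$.
\end{proposition}

The level $0$ acts as a distant counterweight in the spectral equation. The level
$k+1$ keeps the eigenvalue away from the integers. Given $h_0,\dots,h_j$, write
\[
\Phi(y)=\sum_{i\le j}\frac{r_i}{h_i-y},\qquad \mm_i(y)=\frac{r_i}{(h_i-y)^2},
\qquad\text{so that}\quad\Phi'=\sum_i\mm_i .
\]

\begin{lemma}\label{lem:cluster}
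There are $C=C(k)$, $Z\in[X,XE]$, integers $h_j$ and $B_j\in\mathcal B_j$ for
$0\le j\le k+1$, a number $y\in\Z+\frac12$ and a number $\mm\asymp r_{k+1}^{1/2}$
such that the following hold.
\begin{enumerate}
\item[(i)] There is a modulus $M=4v^2B_0\cdots B_{k+1}\le E$, with $v$ a product of
$k+1$ primes, and a set $\mathcal S\subset(Z,2Z]$ of at least $Z/(M\LL^C)$ integers
in one class modulo $M$, such that $x+h_j\in\mathcal N_j$ and $B_j\mid x+h_j$ for
all $x\in\mathcal S$ and all $j$.
\item[(ii)] $\mm_j(y)\sim\mm$ for $1\le j\le k$, while $\mm_0(y)$, $\mm_{k+1}(y)$
and $\Phi(y)$ are $o(\mm)$.
\item[(iii)] $|y|,|h_j|\le2r_0$ and $|h_j-y|\gg r_{k+1}^{1/4}$ for all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
We add the levels one at a time. At stage $0$ fix any $B_0\in\mathcal B_0$, and take
$Z=X$, $M=4B_0$, $h_0=0$ and $\mathcal S=(X,2X]\cap B_0\cdot\supp\beta_0$. By
Lemma~\ref{lem:primes}, the sum of $\beta_0$ over $(X/B_0,2X/B_0]$ is
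$(1+o(1))X/B_0$. So $|\mathcal S|\ge X/(M\LL^3)$.

At stage $j\ge1$ we apply Proposition~\ref{prop:extend} with $\theta=\theta_j$,
$q_0=(r_{j-1}/r_j)^{1/8}$ and sets $I_q$ to be specified. It returns $q$, $h$ and
$B_j$. We replace $\mathcal S$ by the set of $q^2x$, where $x$ runs over the
integers it provides. We replace $Z$ by $q^2Z$, $M$ by $q^2B_jM$ and each $h_i$ by
$q^2h_i$, and we put $h_j=h$. The new set lies in one class to the new modulus, and
its relative density has dropped by a factor at most $\LL^3$. Since
$q^2\mathcal N_i\subset\mathcal N_i$, we obtain (i) at the last stage. Throughout,
$\log M$ and $\log(Z/X)$ are $O(U\omega_0)=O(\LL_2^{1.03})$, so the hypotheses on
$M$ and $Z$ continue to hold.

We choose the $I_q$ so that after stage $j$, for $1\le j\le k$, there are a real $y$
and a number $\mm\asymp r_j^{1/2}$ with
\begin{equation}\label{eq:invariant}
\Phi(y)=0,\qquad\mm_i(y)\sim\mm\quad(1\le i\le j),\qquad
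\mm_0(y)\sim\frac{r_1}{r_0}\mm .
\end{equation}
As $h_0=0$, these relations imply $|y|\le r_0$, $|h_i|\le2r_0$ and
$|h_i-y|\gg r_j^{1/4}$.

For $j=1$ let $I_q$ begin at $\lceil(r_0+r_1)r_1^{-3/4}\rceil$. The zero of $\Phi$
is $y=r_0h_1/(r_0+r_1)$, so $h_1-y\sim r_1^{1/4}$, and \eqref{eq:invariant} holds
with $\mm=r_1^{1/2}$.

Now let $2\le j\le k+1$, and let $y,\mm$ come from stage $j-1$. For a given $q$, let
$\Phi_q$ be the function $\Phi$ formed with the dilated shifts
$q^2h_0,\dots,q^2h_{j-1}$. It vanishes at $q^2y$, and all the masses there have been
divided by $q^4$. Put $\mm'=\mm/q^4$, so that $\mm'\asymp r_j^{1/2}$. The poles of
$\Phi_q$ are at distance at least $q^2\ge r_j^{10}$ from $q^2y$. So for
$|t|\le r_j$ the masses at $q^2y+t$ differ from those at $q^2y$ by factors $1+o(1)$,
and
\[
\Phi_q(q^2y+t)=(j-1+o(1))\mm't .
\]
Let $c=1$ if $j\le k$, and $c=H^{-2}$ if $j=k+1$. Put $d=(r_j/(c\mm'))^{1/2}$; both
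$d$ and $cd$ are $r_j^{1/4+o(1)}$. Choose $y'\in\Z+\frac12$ within $1$ of
$q^2y-cd/(j-1)$. Then $\Phi_q(y')\sim-c\mm'd=-r_j/d$, so that
\[
h^*:=y'-r_j/\Phi_q(y')\qquad\text{satisfies}\qquad h^*-y'\sim d .
\]
Let $I_q$ begin at $\lceil h^*\rceil$. For every $h\in I_q$, the new function
$\Phi(t)=\Phi_q(t)+r_j/(h-t)$ has
\[
\Phi(y')=\frac{r_j}{h-y'}-\frac{r_j}{h^*-y'}\ll c\mm'H,\qquad\mm_j(y')\sim c\mm'.
\]
The masses of the earlier levels at $y'$ show as before that $|y'|\le r_0$ and
$|h|\le2r_0$, so $I_q\subset[-E,E]$. If $j\le k$, then $\Phi'\ge\mm'/2$ within
$r_j^{1/5}$ of $y'$, and there is no pole in this range. So $\Phi$ has a zero within
$O(H)$ of $y'$, and \eqref{eq:invariant} holds there with $\mm'$ in place of $\mm$.
If $j=k+1$, then $y'$ and $\mm'$ satisfy (ii) and (iii).
\end{proof}

\begin{lemma}\label{lem:background}
In the situation of Lemma~\ref{lem:cluster}, all but $o(|\mathcal S|)$ of the
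$x\in\mathcal S$ satisfy
\begin{equation}\label{eq:background}
\sum_{\substack{|h-y|\le Z^{2/3}\\ h\ne h_0,\dots,h_{k+1}}}\frac{r(x+h)}{|h-y|}
\le\LL^{C+4}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal S$ lie in the class $a$ modulo $M$. Fix $h$ and put $g=(a+h,M)$. We
have $r(x+h)\le4\tau(g)\tau((x+h)/g)$, and $(x+h)/g$ is coprime to $M/g$. Counting
divisors up to the square root shows that the mean of $r(x+h)$ over the whole
progression in $(Z,2Z]$ is
\[
\ll\LL\,\tau(g)\ll\LL\,t(h),\qquad t(h):=\prod_j\tau((h-h_j,B_j)).
\]
Let $Y\ge1$, and consider the $h\ne h_0,\dots,h_{k+1}$ with $|h-y|\le Y$. If
$Y\le4r_0$, then $0<|h-h_j|\le8r_0$. So $(h-h_j,B_j)$ has at most
$\log(8r_0)/U\le\LL_2^{0.99}$ prime factors, and $t(h)\le\LL$. If $Y>4r_0$, then
H\"older's inequality and the bound
\[
\sum_{0<|n|\le2Y}\tau((n,B_j))^{k+2}\le4Y\prod_{p\mid B_j}
\Big(1+\frac{2^{k+2}}p\Big)\ll Y
\]
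give $\sum t(h)\ll Y$. Since $|h-y|\ge\frac12$, the left side of
\eqref{eq:background} therefore has mean $O(\LL^3)$ over the progression. Markov's
inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:eigen}]
Take the data of Lemma~\ref{lem:cluster}, and keep those $x\in\mathcal S$ that
satisfy \eqref{eq:background}. The $h_j$ are distinct because the $r_j$ are. The
number $\mm$ exceeds $H$, and so every fixed power of $\LL$. By \eqref{eq:trunc},
\eqref{eq:background} and parts (ii) and (iii) of the lemma, for $|t|\le\frac14$ we
have
\[
\Xi(x+y+t)=\Phi(y+t)+O(\LL^{C+4})=k\mm t+o(\mm).
\]
The interval $[x+y-\frac14,x+y+\frac14]$ contains no integer, so it lies between two
consecutive sums of two squares. The function $\Xi$ is increasing between them. It
is below $-\mm/5$ at the left end of our interval and above $\mm/5$ at the right
end. By \eqref{eq:coupling}, the new eigenvalue $\lambda$ in this gap satisfies
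$|\lambda-x-y|<\frac14$. In particular, distinct $x$ give distinct $\lambda$.

By (iii), $r_j/(x+h_j-\lambda)^2\sim\mm_j(y)$ for every $j$. The other $m$ within
$Z^{2/3}$ of $x+y$ contribute $O(\LL^{C+4})$ to $\sum r(m)/(m-\lambda)^2$, by
\eqref{eq:background}. The rest contribute $O(1)$, by Gauss's estimate. Now apply
(ii).
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{Quantization of observables}\label{sec:quant}
For $\zeta\in\Z^2$ and $l\in\Z$ let
$e_{\zeta,l}(x,\theta)=e^{i\langle\zeta,x\rangle+il\theta}$. The operator
$\Op(e_{\zeta,l})$ sends $e^{i\langle\xi,x\rangle}$ to
$e^{il\arg\xi}e^{i\langle\xi+\zeta,x\rangle}$, where $\arg0=0$, and $\Op$ is extended
linearly. Each $\Op(e_{\zeta,l})$ is unitary, and smooth functions have absolutely
summable Fourier coefficients. So it suffices to test convergence on the
$e_{\zeta,l}$. By \eqref{eq:green},
\begin{equation}\label{eq:momentum}
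\langle\Op(e_{0,l})g_\lambda,g_\lambda\rangle
=\Big(\sum_{m\ge0}\frac{r(m)}{(m-\lambda)^2}\Big)^{-1}
\sum_{m\ge0}\frac{r(m)}{(m-\lambda)^2}\int e^{il\theta}\,d\mu_m(\theta),
\end{equation}
where $\mu_0$ is the point mass at $\theta=0$.

\subsection{Proof of Theorem~\ref{thm:atoms}}
Let $N\in\mathcal N_j$. A Gaussian integer of norm $N$ is the product of a unit, a
positive integer, and one of the two conjugate primes above each split prime
$p\mid N$, and all these choices are equally frequent. One of the primes $p$ has
$|\theta_p-\theta_j|\le\varepsilon$. The angles of the others add up to at most
$(s+2)\varepsilon+\omega_j\LL_2^{-2}=o(1)$. Hence
$\int e^{il\theta}d\mu_N=\int e^{il\theta}d\nu_{\theta_j}+o(1)$ for each fixed $l$,
uniformly in $N$. For the eigenvalues of Proposition~\ref{prop:eigen}, formula
\eqref{eq:momentum} now gives
\[
\langle\Op(e_{0,l})g_\lambda,g_\lambda\rangle
=\frac1k\sum_{j=1}^k\int e^{il\theta}\,d\nu_{\theta_j}+o(1).
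\]

To obtain flatness in position, discard those $x$ for which $|\xi|^2=x+h_i$ and
$|\xi+\zeta|^2=x+h_j$ for some $i,j,\xi$ and some $0<|\zeta|\le E$. Such a $\xi$ has
$|\xi|^2\le3Z$ and $|2\langle\xi,\zeta\rangle+|\zeta|^2|\le E$. So for each $\zeta$
it lies on one of $O(E)$ lines, and only $O(E^3Z^{1/2})$ values of $x$ are
discarded. For the others, let $g'$ be the part of $g_\lambda$ with frequencies on
the circles $|\xi|^2=x+h_j$, $1\le j\le k$. Then $\|g_\lambda-g'\|_2=o(1)$, and
$\langle\Op(e_{\zeta,l})g',g'\rangle=0$ for $0<|\zeta|\le E$. Hence
$\langle\Op(e_{\zeta,l})g_\lambda,g_\lambda\rangle=o(1)$ for each fixed $\zeta\ne0$.

This leaves at least $Z/(2E^2)$ eigenvalues in $[Z/2,3Z]$. Let $\mathcal E$ be the
union of these sets over a sequence of good $X$ tending to infinity. \qed

\subsection{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}}
A $\Sym$-invariant probability measure has the form
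$\mu=\int\nu_\theta\,d\mu'(\theta)$ for a probability measure $\mu'$ on $[0,\pi/4]$.
So $\mu$ is a weak limit of measures $\mu^{(n)}$ of the form
$\frac1k\sum_j\nu_{\theta_j}$. By Theorem~\ref{thm:atoms} there is an eigenvalue
$\lambda_n>n$ such that $\langle\Op(e_{\zeta,l})g_{\lambda_n},g_{\lambda_n}\rangle$
is within $1/n$ of $\int e_{\zeta,l}\,dx\,d\mu^{(n)}$ for all $|\zeta|,|l|\le n$.
This sequence proves Theorem~\ref{thm:main}.

Conversely, each $\mu_m$ with $m\ge1$ in \eqref{eq:momentum} is $\Sym$-invariant.
The term $m=0$ has relative weight $O(1/\lambda)$, since there is a square within
$O(\lambda^{1/2})$ of $\lambda$. So every limit is $\Sym$-invariant, and the
corollary follows. \qed

\appendix
\section{Arithmetic over $\mathbb Q(i)$}\label{app}

\subsection{Primes in sectors}
Kubilius \cite{Kub} proved that, uniformly for intervals $I\subset[0,\pi/4]$,
\begin{equation}\label{eq:kub}
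\#\{p\le y:\theta_p\in I\}=\frac{2|I|}\pi\operatorname{li}y
+O\big(ye^{-c\sqrt{\log y}}\big).
\end{equation}
For a Dirichlet character $\chi$ modulo $b$ and $l\in\Z$, let $\Psi_{\chi,l}$ be the
Hecke character $(\pi)\mapsto\chi(|\pi|^2)(\pi/|\pi|)^{4l}$ of $\mathbb Q(i)$.
Coleman \cite[Theorem 2]{Co} proved that $L(\sigma+it,\Psi_{\chi,l})\ne0$ for
\begin{equation}\label{eq:coleman}
\sigma\ge1-\frac c{\max\{\log2b,\ (\log v)^{2/3}(\log\log v)^{1/3}\}},
\qquad v=|t|+|l|+20,
\end{equation}
except possibly for one real zero when $l=0$ and the character is real. Note that
$L(\cdot,\Psi_{\chi,0})=L(\cdot,\chi)L(\cdot,\chi\chi_4)$, where $\chi_4$ is the
nontrivial character modulo $4$.

We call $X$ \emph{good} if no real Dirichlet character of conductor at most $4T^2$
has a real zero greater than $1-\LL^{-1/2}$. Good values are unbounded, by an
argument of Maier \cite{Ma}. Suppose that a large $X$ is not good because of a zero
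$\beta_1$, and define $X'>X$ by $(\log X')^{-1/2}=1-\beta_1$. By the Landau--Page
theorem, the real primitive characters of conductor at most $Q$ have at most one
real zero above $1-c/\log Q$ between them. For the conductors relevant to $X'$, that
zero is $\beta_1$. So $X'$ is good.

We also use the fundamental lemma of the sieve \cite[Ch.~6]{FI} in the following
form. If $v(p)\le2$ residue classes are removed modulo each prime $p<z$, then the
number of integers remaining in an interval of length $N$ is
\begin{equation}\label{eq:fl}
N\prod_{p<z}\Big(1-\frac{v(p)}p\Big)\big(1+O(e^{-\sqrt\LL})\big)+O(X^{1/10}).
\end{equation}

\begin{lemma}\label{lem:primes}
Let $X$ be good and let $\chi$ be a character modulo $b\le T^2$. Put
$\delta_\chi=1$ if the conductor of $\chi$ divides $4$, and $\delta_\chi=0$
otherwise. For $X^{1/10}\le y\le X^2$ and $|t|\le X^2$,
\[
\sum_{p\le y,\ p\equiv1\ (4)}2\vartheta(\theta_p)\chi(p)p^{-it}\log p
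=\delta_\chi\frac{y^{1-it}}{1-it}+O\big(y\exp(-\LL^{1/60})\big).
\]
For $X^{0.8}\le y\le X^2$ we have
$\sum_{m\le y}(\Lambda_\varepsilon-\Lambda^\sharp)(m)\chi(m)\ll y\exp(-\LL^{1/60})$.
\end{lemma}

\begin{proof}
The coefficient of $e^{4il\theta}$ in $\vartheta$ is
$\ll\min(1,(\varepsilon l)^{-2})$, so we may truncate its Fourier series at
$|l|\le\exp(\LL^{1/50})$. Up to $O(y^{1/2}\LL)$, the $l$th term is the sum of
$\Psi_{\chi,l}(\mathfrak p)(N\mathfrak p)^{-it}\log N\mathfrak p$ over prime ideals
of norm at most $y$. By \eqref{eq:coleman} and goodness, the $L$-function has no
zeros with real part above $1-\LL^{-0.7}$ and height at most $X^3$. It has a pole
only if $l=0$ and $\delta_\chi=1$. The explicit formula, truncated at distance
$\exp(\LL^{1/4})$ from the height $t$, evaluates each term with an error
$O(y\exp(-\LL^{1/5}))$. This gives the first claim. Applying \eqref{eq:fl} in the
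residue classes modulo $4b$ gives
$\sum_{m\le y}\Lambda^\sharp(m)\chi(m)=\delta_\chi y+O(y\exp(-\LL^{1/60}))$, and the
second claim follows.
\end{proof}

\subsection{Sums in short intervals}
The next lemma is a simple case of the method of Matom\"aki and Radziwi\l\l\
\cite{MR}. We use three standard estimates. Let $\mathcal T\subset[-Z,Z]$ be
$1$-separated. The mean value theorem and the Hal\'asz--Montgomery inequality
\cite[Theorems 9.1 and 9.6]{IK} state that
\begin{align}
\int_{-Z}^Z\Big|\sum_{n\le N}a_nn^{-it}\Big|^2dt&\ll(Z+N)\sum|a_n|^2,
\label{eq:mvt}\\
\sum_{t\in\mathcal T}\Big|\sum_{n\le N}a_nn^{-it}\Big|^2
&\ll(N+|\mathcal T|Z^{1/2})\log2Z\sum|a_n|^2.\label{eq:hm}
\end{align}
By \cite[Lemma 8]{MR}, if $|a_p|\le1$ and $|\sum_{P<p\le2P}a_pp^{-1-it}|\ge1/v$ for
all $t\in\mathcal T$, then
\begin{equation}\label{eq:large}
|\mathcal T|\ll Z^{2\log v/\log P}v^2\exp\Big(\frac{2\log Z\log\log Z}{\log P}\Big).
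\end{equation}

\begin{lemma}\label{lem:short}
Let $X$ be good. Let $|g|\le1$, with $g$ supported on integers $u\le W$ composed of
primes of $\PP$. If $b\le T^2$, $R^{1/2}\le H_0\le W$ and
$X^{0.96}\le Z\le X^{1.04}$, then for any $A>0$ and any integer $c$,
\[
\int_Z^{2Z}\Big|\frac1{H_0}\sum_{y<n\le y+H_0}(g*\alpha)(n)e(cn/b)\Big|\,dy
\ll ZT^{-A}.
\]
\end{lemma}

\begin{proof}
As $A$ is arbitrary, we may lose fixed powers of $T$. The integers $n$ that occur
are coprime to $b$, so we may replace $e(cn/b)$ by a character $\chi(n)$. Split the
arguments of $g$ and of $\Lambda_\varepsilon-\Lambda^\sharp$ into dyadic ranges. Each
relevant piece $a(n)$ is supported on $n\asymp Z$ and bounded by $\LL^3$, and
\[
\mathcal F(t):=\sum_na(n)n^{-1-it}=G(t)\Gamma_1(t)\Gamma_2(t)\Lambda(t).
\]
The four factors come from $g$, $\gamma_1$, $\gamma_2$ and
$\Lambda_\varepsilon-\Lambda^\sharp$. The first three are $O(1)$, and the last has
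length at least $X^{0.85}$.

Put $\delta=P/Z$. Apart from $O(P)$ integers, $(y,y+H_0]$ is a union of $O(H_0/P)$
intervals $(y',(1+\delta)y']$ with $y'=(1+\delta)^jy$. By Cauchy--Schwarz and
Plancherel's theorem in the variable $\log y'$, it is enough to prove that
\[
\int_\R|\mathcal F(t)|^2\min\big(1,(\delta t)^{-2}\big)\,dt\ll T^{-A}.
\]
By \eqref{eq:mvt}, the range $|t|>Z$ contributes $\ll\LL^6P^{-2}$. The polynomial
$G\Gamma_2\Lambda$ has length $\asymp1/\delta$, so by \eqref{eq:mvt} the $t$ with
$|\Gamma_1(t)|\le P^{-1/20}$ contribute $\ll\LL^6P^{-1/10}$. For $|t|\le T^A$,
Lemma~\ref{lem:primes} and partial summation give
$\Lambda(t)\ll T^A\exp(-\LL^{1/60})$, which is more than enough.

The remaining $t$ satisfy $T^A<|t|\le Z$ and $|\Gamma_1(t)|>P^{-1/20}$. For these,
Lemma~\ref{lem:primes} gives $\Gamma_2(t)\ll T^{-A}$. By \eqref{eq:large} with
$v=\LL P^{1/20}$, they are covered by $O(Z^{1/9})$ intervals of length one. Since
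$Z^{1/9+1/2}\le X^{0.85}$, inequality \eqref{eq:hm} bounds the integral of
$|\Lambda|^2$ over them by $\LL^{O(1)}$. So they contribute
$\ll T^{-2A}\LL^{O(1)}$.
\end{proof}

\end{document}
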